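\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
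\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Lipschitz random matrices and entry permutations]
{Asymptotic $\ast$--distribution of Lipschitz random matrices and of arbitrary entry permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study random matrices which are bounded Lipschitz functions of Gaussian variables, with no assumption of independence or invariance. When the Lipschitz constant has the same order as for a GUE matrix, we show that in the large $N$ limit these matrices generate exactly the free product of the deterministic matrices with a free group factor. When the constant merely tends to zero, the noise stable ones generate the algebra of an operator valued semicircular system. Both scales are optimal. As an application we determine the limit $\ast$--distribution of a Haar unitary matrix under an arbitrary sequence of permutations of its entries.
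\end{abstract}

\maketitle

\section{Introduction}

Given a standard Gaussian vector $g$, of any finite dimension, and a function $F_N$ with values in the $N\times N$ matrices, we obtain a random matrix $F_N(g)$. We call the sequence $(F_N)_N$ \emph{Lipschitz} if there is a constant $C$ such that, for all $N$, $g$ and $g'$,
\begin{equation}\label{eq:lip}
\|F_N(g)\|\le C,\qquad \|F_N(g)-F_N(g')\|_{\HS}\le CN^{-1/2}|g-g'|.
\end{equation}
The factor $N^{-1/2}$ is the Lipschitz constant of a GUE matrix. In this paper we describe the joint asymptotic $\ast$--distribution of all such sequences.

The class is large. Up to errors which are small in $L^2$, it contains Wigner matrices, Haar unitary matrices and uniformly log-concave ensembles, as well as their bounded Lipschitz functions. It is closed under products and functional calculus and, for centered matrices, under every permutation of the entries.

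By the theorem of Voiculescu \cite{Voi}, independent GUE matrices are asymptotically free from each other and from deterministic matrices. Freeness has since been found in many situations with no independence. Mingo and Popa \cite{MP16} showed that a unitarily invariant matrix is asymptotically free from its transpose. Mingo, Popa and Szpojankowski \cite{MPS20}, whose work is our starting point, considered the matrix $[U_N^{\sigma}]_{i,j}=[U_N]_{\sigma(i,j)}$, where $U_N$ is a Haar unitary matrix and $\sigma$ is a permutation of $[N]^2$. They gave conditions on $\sigma$ under which the limit is circular and free from $U_N$, and an example in which it is a sum of free Haar unitaries. Partial transposes and block modifications are studied in \cite{Aub,ANV,MPS21,Popa,MP23,AZ}, and entrywise nonlinear functions in \cite{Pec}. Each of these models was treated by its own computation, and each time the answer could be expressed through free variables. Our first theorem shows that concentration alone forces such an answer.

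\begin{theorem}\label{thm:11}
Let $X_{1,N},\dots,X_{n,N}$ be Lipschitz and let $\varepsilon>0$. Every subsequence has a further subsequence on which there are uniformly bounded deterministic matrices $D_N=(D_{1,N},\dots,D_{k,N})$, uniformly bounded self-adjoint random matrices $S_N=(S_{1,N},\dots,S_{k,N})$ and fixed non-commutative polynomials $Q_1,\dots,Q_n$ such that:

$1^{\mathrm o}$ $\E\,\tr\,|X_{i,N}-Q_i(D_N,S_N)|^2<\varepsilon$ for all $i$;

$2^{\mathrm o}$ $S_N$ converges to a free semicircular family, and it is asymptotically free from every bounded family of deterministic matrices.
\end{theorem}

The matrices $S_N$ are defined on the same probability space as the $X_{i,N}$, and in general they are neither Gaussian nor independent. The word ``every'' in $2^{\mathrm o}$ is essential. The limit law of one tuple can always be imitated by a deterministic sample of it. What the theorem describes is the position of the random matrices relative to each other and to all deterministic matrices at once.

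The exact form of the result uses an ultrafilter. Let $\cM$ be the von Neumann algebra of limits of bounded sequences of deterministic matrices, and let $\cN\supseteq\cM$ be the one generated by the limits of all Lipschitz sequences (see Sections 2 and 3).

\begin{theorem}\label{thm:12}
There is a free semicircular family $(s_i)_{i\in I}$ in $\cN$, free from $\cM$, which together with $\cM$ generates $\cN$. The set $I$ has the cardinality of the continuum. Thus
\[
\cN=\cM\ast L(\mathbb F_I).
\]
\end{theorem}

Voiculescu's theorem produces a free product of this kind inside $\cN$. Theorem \ref{thm:12} is a converse: Lipschitz random matrices produce nothing else.

Band matrices and sparse matrices have larger Lipschitz constants. To include them we replace $N^{-1/2}$ in \eqref{eq:lip} by a sequence $\lambda_N$. We also ask that the matrices be \emph{noise stable}, that is, approximable in $L^2$ by polynomials in $g$ of degree independent of $N$. This is automatic when $\lambda_N=N^{-1/2}$. Denote the resulting algebra by $\cN_\lambda$.

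\begin{theorem}\label{thm:13}
If $\lambda_N\to0$, then $\cN_\lambda$ is generated by $\cM$ and an $\cM$--valued semicircular system. The system is graded by the positive integers, and the Wiener chaos of order $m$ in $L^2(\cN_\lambda)$ is spanned by the Wick words in it of total degree $m$.
\end{theorem}

Both scales are optimal. Theorem \ref{thm:13} fails for $\lambda_N=1$, and the free product in Theorem \ref{thm:12} is lost as soon as $\lambda_N\sqrt N\to\infty$ (Example \ref{ex:sharp}).

The semicircular elements are explicit. They are the elements of a Wiener chaos which are orthogonal to all products of random matrices of lower positive degree. A central limit theorem for a given model is thereby reduced to an orthogonality relation. We use this to remove all conditions on the permutations in \cite{MPS20}. For a permutation $\sigma$ of $[N]^2$, let $\mathsf A_\sigma$ be the matrix with rows indexed by $(i,r)$ and columns by $(j,c)$, whose entry is $1$ if $\sigma(i,j)=(r,c)$ and $0$ otherwise. Let $\mathsf A'_\sigma$ have the same entries, with rows indexed by $(i,c)$ and columns by $(j,r)$.

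\begin{theorem}\label{thm:14}
Let $(\sigma_N)_N$ be any sequence of entry permutations. Every subsequence has a further subsequence along which $(U_N,U_N^{\sigma_N})$ converges in $\ast$--moments to $(u,x)$, where
\begin{equation}\label{eq:limit}
x=\sum_{\alpha}s_\alpha\,a_\alpha u\,b_\alpha+\sum_\alpha t_\alpha\,a'_\alpha u'\,b'_\alpha+c .
\end{equation}
Here $u$ and $u'$ are Haar unitaries such that $u,u',\cM$ are $\ast$--free, and $c$ is an $\cM$--valued circular element, $\ast$--free from $\{u,u'\}$ over $\cM$. Each of the four sequences of coefficients is orthonormal in $\cM$, and the series converge in $L^2$. The numbers $s_\alpha$ and $t_\alpha$ are the non-zero limits of the ordered singular values of $N^{-1}\mathsf A_{\sigma_N}$ and $N^{-1}\mathsf A'_{\sigma_N}$.
\end{theorem}

The element $u'$ is the limit of the transpose of $U_N$, and the covariance of $c$ is determined by the two sums, see \eqref{eq:covc}. So in the limit an entry permutation can do only three things: multiply on both sides by deterministic matrices, transpose, and create free noise. In Section 6 we prove this jointly for any family of linear maps which are bounded in the Hilbert--Schmidt norm, and for polynomials in GUE matrices as well as for $U_N$. Table \ref{table:1} lists some cases. Its first four rows agree with \cite{MP16,MPS20}.

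\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Entry permutation & $(s_\alpha)$ & $(t_\alpha)$ & Limit\\
\hline
Identity & $1$ & none & $u$\\
Transpose & none & $1$ & $u'$\\
Partial transpose, $b\times b$ blocks & none & $1/b$, $b^2$ times & $(u_1+\dots+u_{b^2})/b$\\
Mixing map & none & none & circular\\
Example \ref{ex:mixed} & $1/2$ & $1/2$ & $pup+qu'q+pzq+qzp$\\
\hline
\end{tabular}
\medskip
\caption{The decomposition \eqref{eq:limit} for some entry permutations.}
\label{table:1}
\end{table}

We now relate these theorems to the closest earlier results. For matrices which are \emph{linear} in $g$, convergence to operator valued semicircular elements goes back to Shlyakhtenko \cite{Sh96}. Bandeira, Boedihardjo and van Handel \cite{BBvH} showed that a small covariance of the entries is enough for freeness; see also \cite{JLNP}. In the linear case their parameter is our Lipschitz constant up to a constant factor, and Lemma \ref{lem:cross} is a variant of their bound on crossings. For polynomials in $g$, norm inequalities in terms of flattenings are given in \cite{BLNvH}. Inside the free Wigner chaos, the semicircular elements are characterized by vanishing contractions \cite{KNPS}. Guionnet and Shlyakhtenko \cite{GS} embedded the limits of matrix models with convex polynomial potentials into a free group factor. The use of concentration to study subalgebras of matrix ultraproducts appears in \cite{HJNS}. We are not aware of an earlier description of the algebra generated by all Lipschitz functions. Our results concern $\ast$--moments only. They say nothing about operator norms, which \cite{BBvH} also controls, or about eigenvalues of non-normal matrices.

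Section 2 collects the necessary facts on semicircular systems and Wiener chaos. Section 3 contains two estimates for products of random matrices. Theorem \ref{thm:13} is proved in Section 4, Theorems \ref{thm:11} and \ref{thm:12} in Section 5, and Theorem \ref{thm:14} in Section 6. Section 7 is devoted to examples.

\section{Background and notation}

We write $\tr=\frac1N\Tr$ on $M_N=M_N(\mathbb C)$, $\|A\|$ for the operator norm, and $\|A\|_{\HS}=(\Tr A^*A)^{1/2}$. Random matrices are defined on $\Omega=\mathbb R^{\mathbb N}$ with the standard Gaussian measure, and $\|F\|_p=(\E\,\tr|F|^p)^{1/p}$. A Lipschitz function is understood to depend on finitely many coordinates, whose number may grow with $N$ in any way. Constants denoted by $C$ never depend on $N$.

\subsection{Ultraproducts and semicircular systems}
Fix a free ultrafilter $\omega$ on $\mathbb N$. Let $\cQ$ be the tracial ultraproduct of the algebras $L^\infty(\Omega;M_N)$, with trace $\tau(F)=\lim_\omega\E\,\tr F_N$ and inner product $\ip FG=\tau(F^*G)$. Let $\cM\subseteq\cQ$ be the ultraproduct of the algebras $M_N$. The conditional expectation $E$ onto $\cM$ is induced by the entrywise expectation $\E$.

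A sequence is \emph{moderate} if $\sup_N\|F_N\|_p<\infty$ for every $p<\infty$. By cutting off large singular values one sees that such a sequence defines an element of $\bigcap_{p<\infty} L^p(\cQ)$. This correspondence respects products, adjoints, traces and $L^p$ norms. We use the same letter for the sequence and for the element.

\begin{definition}
Let $\cS\subseteq\cQ$ be a linear subspace, closed under adjoints and under left and right multiplication by $\cM$. It is an \emph{$\cM$--valued semicircular system} if, for $\xi_1,\dots,\xi_n\in\cS$, we have $E(\xi_1)=0$ and
\begin{equation}\label{eq:wickfree}
E(\xi_1\cdots\xi_n)=\sum_{j=2}^nE\big(\xi_1E(\xi_2\cdots\xi_{j-1})\xi_j\big)\,E(\xi_{j+1}\cdots\xi_n).
\end{equation}
An element $c$ of such a system is \emph{circular} if $E(cbc)=0$ for all $b\in\cM$.
\end{definition}

\begin{remark}\label{rem:semi}
We use three standard facts, see \cite{Sh99,NSS}.

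(1) Suppose that each $\xi\in\cS$ acts on $L^2(\cN)$, for some von Neumann algebra $\cN\supseteq\cM\cup\cS$, as $\ell(\xi)+\ell(\xi^*)^*$, where
\[
\ell(\zeta)^*\ell(\xi)=E(\zeta^*\xi),\qquad \ell(b\xi b')=b\,\ell(\xi)\,b',\qquad \ell(\xi)^*L^2(\cM)=0 .
\]
Then $\cS$ is a semicircular system. The vectors $\ell(\xi_1)\cdots\ell(\xi_n)1$ are its \emph{Wick words}.

(2) Orthogonal self-adjoint sub-bimodules of a semicircular system generate algebras which are free over $\cM$.

(3) If $s_i=s_i^*\in\cS$ and $E(s_ibs_j)=\delta_{ij}\tau(b)$ for all $b\in\cM$, then the $s_i$ are free standard semicircular elements, free from $\cM$.
\end{remark}

\subsection{Wiener chaos}
Let $\Pi_m$ be the orthogonal projection onto the $m$-th Wiener chaos, applied entrywise, and let $P_r=\sum_mr^m\Pi_m$. For $r\in[-1,1]$ Mehler's formula reads $P_rF(g)=\E_hF(rg+\sqrt{1-r^2}\,h)$, where $h$ is an independent copy of $g$. The next lemma is a case of a theorem of Pisier \cite{Pis}.

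\begin{lemma}\label{lem:proj}
For $2\le p<\infty$ and $m\ge0$ there is $C$ such that $\E\,\Tr|\Pi_mF|^p\le C\,\E\,\Tr|F|^p$ for every random rectangular matrix $F$, of any size.
\end{lemma}

\begin{proof}
Write $S_p$ for the Schatten classes. The operator $P_z$ is a contraction of $L^2(\Omega;S_2)$ for $|z|\le1$, and of $L^\infty(\Omega;S_\infty)$ for $z\in[-1,1]$. Apply Stein's interpolation theorem on the upper and on the lower half of the unit disc. It shows that $P_z$ is a contraction of $L^p(\Omega;S_p)$ for $z$ on two circular arcs from $-1$ to $1$, which depend only on $p$ and together enclose $0$. Now use $\Pi_m=\frac1{2\pi i}\oint P_zz^{-m-1}dz$.
\end{proof}

We regard the gradient $\nabla F(g)$ as the complex linear map which sends the $a$-th basis vector to $\partial_aF(g)\in(M_N,\|\cdot\|_{\HS})$. If $F$ is $L$--Lipschitz, then $\|\nabla F\|\le\sqrt2L$. We have $\nabla\Pi_m=\Pi_{m-1}\nabla$ and
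\begin{equation}\label{eq:energy}
\sum_m m\|\Pi_mF\|_2^2=\frac1N\E\|\nabla F\|_{\HS}^2 .
\end{equation}
For centered $F$, let $\Cov F$ be the operator $B\mapsto\E[F\,\Tr(F^*B)]$ on $M_N$. The Gaussian Poincar\'e inequality, applied to the linear functionals of $F$, gives
\begin{equation}\label{eq:poincare}
0\le\Cov F\le\E\big[\nabla F\,(\nabla F)^*\big].
\end{equation}

\begin{remark}\label{rem:diagram}
We recall the diagram formula \cite[Ch.~3]{Jan}. If $F_a$ belongs to the chaos of order $m_a$, for $a=1,\dots,4$, then
\[
\E\,\tr(F_1F_2F_3F_4)=\sum_kw(k).
\]
The sum runs over symmetric arrays of integers $k_{ab}\ge0$, $a\ne b$, with $\sum_bk_{ab}=m_a$. The term $w(k)$ collects the Wick pairings which have $k_{ab}$ pairs between $F_a$ and $F_b$. If two cyclically adjacent factors $F_aF_b$ are replaced by $\Pi_{m_a+m_b-2r}(F_aF_b)$, exactly the terms with $k_{ab}=r$ remain.

Each term is itself an expectation. Take six independent copies $h_{ab}=h_{ba}$ of $g$. Let $A_a$ be the component of $F_a(3^{-1/2}\sum_{b\ne a}h_{ab})$ which has chaos order $k_{ab}$ in $h_{ab}$ for each $b$. Then
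\begin{equation}\label{eq:w}
w(k)=3^{(m_1+\dots+m_4)/2}\,\E\,\tr(A_1A_2A_3A_4).
\end{equation}
\end{remark}

\section{Integrals of products of Lipschitz random matrices}

Throughout Sections 3 and 4 we fix a positive sequence $\lambda_N\to0$.

\begin{definition}
Let $\cL$ be the set of sequences which satisfy \eqref{eq:lip}, for some $C$, with $\lambda_N$ in place of $N^{-1/2}$. Let $\cA$ be the set of those $F\in\cL$ which are noise stable, meaning that
\[
\lim_{J\to\infty}\sup_N\sum_{m>J}\|\Pi_mF_N\|_2^2=0 .
\]
Let $\cN=\cN_\lambda\subseteq\cQ$ be the von Neumann algebra generated by $\cA$, and put $\cH=L^2(\cN)$. A sequence is \emph{admissible} if it is moderate and belongs to $\cH$. We denote by $\cT_m$ the space of admissible sequences with $\Pi_mF_N=F_N$, and by $\cH_m$ its closure in $\cH$.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The set $\cA$ and the set of admissible sequences are $\ast$--algebras, and $\cA$ is dense in $L^p(\cN)$ for $p<\infty$.
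\item If $F$ is admissible, or if $F\in\cL$, then $\Pi_mF\in\cT_m$. Moreover $\cH=\bigoplus_{m\ge0}\cH_m$ and $\cH_0=L^2(\cM)$.
\item If $\lambda_N=N^{-1/2}$, then $\cA=\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1). Clearly $\cL$ is a $\ast$--algebra. With $g_r=rg+\sqrt{1-r^2}\,h$ we have
\[
\|F(g)-F(g_r)\|_2^2=2\sum_m(1-r^m)\|\Pi_mF\|_2^2 .
\]
So $F\in\cL$ is stable exactly when the left side tends to $0$ as $r\to1$, uniformly in $N$. This property passes to products of bounded matrices. Density follows from Kaplansky's theorem. The admissible sequences are the moderate sequences which define elements of the $\ast$--algebra $\bigcap_pL^p(\cN)$.

Part (2). By Mehler's formula $P_{1/2}$ maps $\cL$ into $\cA$. The number $2^{-m}$ is an isolated eigenvalue of $P_{1/2}$. Hence $\Pi_m$ is a norm limit, uniformly in $N$, of polynomials in $P_{1/2}$ without constant term. Therefore $\Pi_m\cL\subseteq\cH$, and by continuity $\Pi_m\cH\subseteq\cH$. Lemma \ref{lem:proj} shows that $\Pi_m$ preserves moderate sequences. Stability gives $F=\sum_m\Pi_mF$ in $\cH$ for $F\in\cA$, and $\Pi_0F$ is then bounded and deterministic.

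Part (3). The rank of $\nabla F_N$ is at most $N^2$, so the right side of \eqref{eq:energy} is bounded.
\end{proof}

\begin{notation}
For $F\in\cT_a$ and $G\in\cT_b$ we write $\wick{FG}=\Pi_{a+b}(FG)\in\cT_{a+b}$. For $m\ge1$ let $\cD_m$ be the closed span of the elements $\wick{FG}$ with $a,b\ge1$ and $a+b=m$. Put
\[
\cP_m=\cH_m\ominus\cD_m,\qquad \cP=\bigoplus_{m\ge1}\cP_m .
\]
The elements of $\cP$ are called \emph{primitive}. All these spaces are $\cM$--bimodules, closed under adjoints, and $\cP_1=\cH_1$.
\end{notation}

The rest of the section is occupied by the proof of the following proposition.

\begin{proposition}\label{prop:31}
Let $F\in\cT_a$ and $G\in\cT_b$.

$1^{\mathrm o}$ If $F'\in\cT_{a'}$ and $G'\in\cT_{b'}$, with $a+b=a'+b'$ and $a\ge a'$, then
\[
\ip{\wick{F'G'}}{\wick{FG}}=\ip{F'Q}{F},\qquad\text{where }Q=\Pi_{a-a'}(G'G^*).
\]

$2^{\mathrm o}$ If $0\le r<\min(a,b)$, then $\Pi_{a+b-2r}(FG)\in\cD_{a+b-2r}$.
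\end{proposition}

For $1^{\mathrm o}$ we need to know that crossing diagrams are negligible.

\begin{lemma}\label{lem:cross}
Let $F_a\in\cT_{m_a}$ for $a=1,\dots,4$. If $k_{13}\ge1$ and $k_{24}\ge1$, then $\lim_\omega w(k)=0$.
\end{lemma}

\begin{proof}
Put $\nu(F)=\big(\frac1N\E\,\Tr|\nabla F|^4\big)^{1/4}$. For centered $F$, inequality \eqref{eq:poincare} gives
\[
\|\Cov F\|_{\HS}\le\sqrt N\,\nu(F)^2 .
\]

Suppose first that $A_1,\dots,A_4$ are centered and that the pair $(A_1,A_3)$ is independent of $(A_2,A_4)$. Expanding the trace in entries and using the Cauchy--Schwarz inequality, we get
\[
|\E\,\Tr(A_1A_2A_3A_4)|\le\|\E\,A_1\otimes A_3\|_{\HS}\,\|\E\,A_2\otimes A_4\|_{\HS}.
\]
If primes denote an independent copy, then
\[
\|\E\,A_1\otimes A_3\|_{\HS}^2=\E\big[\Tr(A_1'^*A_1)\Tr(A_3'^*A_3)\big]\le\|\Cov A_1\|_{\HS}\|\Cov A_3\|_{\HS},
\]
because $\E|\Tr(A'^*A)|^2=\|\Cov A\|_{\HS}^2$. The other pair is treated in the same way, so
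\begin{equation}\label{eq:cross}
|\E\,\tr(A_1A_2A_3A_4)|\le\nu(A_1)\nu(A_2)\nu(A_3)\nu(A_4).
\end{equation}

Now take the matrices $A_a$ from \eqref{eq:w} and condition on $h_{12},h_{23},h_{34},h_{14}$. Then $A_1,A_3$ are centered functions of $h_{13}$ and $A_2,A_4$ are centered functions of $h_{24}$. So \eqref{eq:cross} applies conditionally. The gradient of $A_a$ in its remaining variable is a component of $3^{-1/2}(\nabla F_a)(3^{-1/2}\sum_bh_{ab})$ of fixed chaos order in each $h_{ab}$. H\"older's inequality and Lemma \ref{lem:proj}, applied in each variable, give
\begin{equation}\label{eq:twobounds}
|w(k)|\le C\prod_a\nu(F_a),\qquad\text{and also}\qquad |w(k)|\le C\prod_a\|F_a\|_4 .
\end{equation}

By Lemmas \ref{lem:proj} and \ref{lem:basic}(1), each $F_a$ is a limit in $L^4(\cN)$ of elements $\Pi_{m_a}F$ with $F\in\cA$. Since $w(k)$ is multilinear, the second bound in \eqref{eq:twobounds} lets us assume that the $F_a$ have this form. For $F\in\cA$ we have $\|\nabla P_{1/2}F\|\le C\lambda_N$, so by Lemma \ref{lem:proj} and \eqref{eq:energy}
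\[
\nu(\Pi_mF)^4\le C\nu(P_{1/2}F)^4\le C\lambda_N^2\sum_jj\,4^{-j}\|\Pi_jF\|_2^2\le C\lambda_N^2 .
\]
The first bound in \eqref{eq:twobounds} concludes the proof.
\end{proof}

\begin{proof}[Proof of $1^{\mathrm o}$ of Proposition \ref{prop:31}]
Use Remark \ref{rem:diagram} with $(F_1,F_2,F_3,F_4)=(G'^*,F'^*,F,G)$. The left side is the limit of the sum of the terms $w(k)$ with $k_{12}=k_{34}=0$. For these terms $k_{23}+k_{24}=a'$ and $k_{23}+k_{13}=a$, so $k_{13}\ge k_{24}$. By Lemma \ref{lem:cross} only the term with $k_{24}=0$ survives. It has
\[
k_{14}=b,\qquad k_{23}=a',\qquad k_{13}=a-a' .
\]
The right side equals $\tau\big(\Pi_{b'-b}(GG'^*)\,F'^*F\big)$, which selects the terms with $k_{14}=b$. This condition forces $k_{24}=k_{34}=0$, and the degree equations then give $k_{12}=0$. So we obtain the same single term.
\end{proof}

Part $2^{\mathrm o}$ says that a partial contraction of two random matrices is a limit of sums of ordinary products. The contraction runs over a set of indices of uncontrolled size. We write it as an average over frozen Gaussian variables, and then replace the average by a sample of bounded size, as in Maurey's empirical method.

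\begin{proof}[Proof of $2^{\mathrm o}$ of Proposition \ref{prop:31}]
Put $m=a+b-2r$. For a fixed value of $h$ define the following functions of $g$:
\[
F_h=\Pi_{a-r}\Big[F\Big(\frac{\cdot+h}{\sqrt2}\Big)\Big],\qquad G_h=\Pi_{b-r}\Big[G\Big(\frac{\cdot+h}{\sqrt2}\Big)\Big].
\]
Write $F=I_a(f)$ and $G=I_b(f')$ as multiple Wiener integrals of symmetric matrix valued kernels. Then $F_h$ is $2^{-a/2}\binom ar$ times the integral of $f$ with $a-r$ variables integrated against $g$ and $r$ variables against $h$, and likewise for $G_h$. Averaging over $h$ gives $r!$ times the contraction $f\otimes_rf'$. The product formula states that $\Pi_m(FG)=r!\binom ar\binom br I_m(f\otimes_rf')$. Hence
\begin{equation}\label{eq:freeze}
\Pi_m(FG)=2^{(a+b)/2}\,\E_h\,\Pi_m(F_hG_h).
\end{equation}

Let $0<\varepsilon<1$. Choose $\tilde F,\tilde G\in\cA$ within $\varepsilon$ of $F,G$ in $L^4(\cN)$, and define $\tilde F_h,\tilde G_h$ by the same formulas. By Lemma \ref{lem:proj} and H\"older's inequality, replacing $F_hG_h$ by $\tilde F_h\tilde G_h$ changes the right side of \eqref{eq:freeze} by at most $C\varepsilon$ in $L^2(\cQ)$, with $C$ independent of $\varepsilon$.

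For \emph{every} sequence of points $h_N$, the sequence $\tilde F_N((\cdot+h_N)/\sqrt2)$ belongs to $\cL$. By Lemma \ref{lem:basic}(2) we have $\tilde F_h\in\cT_{a-r}$, and similarly $\tilde G_h\in\cT_{b-r}$. Both degrees are positive, so $\Pi_m(\tilde F_h\tilde G_h)\in\cD_m$. By Lemma \ref{lem:proj} again, $\|\Pi_m(\tilde F_h\tilde G_h)\|_2\le K$ for a constant $K$ independent of $h$ and $N$.

The mean of a Hilbert space valued random variable bounded by $K$ is within $K/\sqrt n$ of the average of some $n$ of its values; this follows by computing the variance of an independent sample. Choose such $n$ values of $h$ for each $N$. Then $\E_h\Pi_m(\tilde F_h\tilde G_h)$ is within $K/\sqrt n$ of $\cD_m$. Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Asymptotic distribution of Lipschitz random matrices}

Let $\cS$ be the set of $\xi\in\cP$ for which $E(\xi^*\xi)$ and $E(\xi\xi^*)$, which a priori belong to $L^1(\cM)$, are bounded. It is a self-adjoint $\cM$--bimodule. Multiplying on the two sides by spectral projections of these expectations, we see that $\cS\cap\cP_m$ is dense in $\cP_m$. The following statement is the precise form of Theorem \ref{thm:13}.

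\begin{theorem}\label{thm:fock}
The space $\cS$ is contained in $\cN$, it is an $\cM$--valued semicircular system, and together with $\cM$ it generates $\cN$. For $m\ge1$, the space $\cH_m$ is the closed span of the Wick words
\[
\ell(\xi_1)\cdots\ell(\xi_n)1=\Pi_m(\xi_1\cdots\xi_n),\qquad \xi_i\in\cS\cap\cP_{m_i},\quad m_1+\dots+m_n=m .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: creation operators.} Call $G\in\cT_b$ \emph{good} if $E(GG^*)$ is bounded. For arbitrary $G\in\cT_b$, let $e_K$ be the spectral projection of the deterministic matrix $\E\,G_NG_N^*$ for the interval $[0,K]$. Then $e_KG$ is good, and $e_KG\to G$ in every $L^p$, $p<\infty$, as $K\to\infty$.

When $a=a'$, part $1^{\mathrm o}$ of Proposition \ref{prop:31} reads
\begin{equation}\label{eq:iso}
\ip{\wick{F'G'}}{\wick{FG}}=\tau\big(E(F'^*F)\,E(GG'^*)\big).
\end{equation}
For good $G$ this gives $\|\wick{FG}\|_2\le\|E(GG^*)\|^{1/2}\|F\|_2$. Thus $\wick{\xi G}\in\cH_{a+b}$ is defined by continuity for all $\xi\in\cH_a$, and \eqref{eq:iso} remains true for such vectors when $G$ and $G'$ are good.

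Next let $a>a'\ge1$ and $a+b=a'+b'$, with $G$ and $G'$ good. In $1^{\mathrm o}$ let $F$ tend to some $\xi\in\cP_a$. We get
\[
\ip{\wick{F'G'}}{\wick{\xi G}}=\ip{F'Q}{\xi}=0,
\]
since $\Pi_a(F'Q)\in\cD_a$. By continuity the same holds with any $\zeta\in\cH_{a'}$ in place of $F'$.

For $\xi\in\cS\cap\cP_m$ put $\ell(\xi)G=\wick{\xi G}$ on good homogeneous $G$. The two computations above show that $\ell(\xi)$ extends to a bounded operator on $\cH$, which raises the degree by $m$, and that
\begin{equation}\label{eq:toeplitz}
\ell(\zeta)^*\ell(\xi)=E(\zeta^*\xi)
\end{equation}
for homogeneous $\xi,\zeta\in\cS$ of any degrees. It is clear that $\ell(b\xi b')=b\ell(\xi)b'$ and $\ell(\xi)^*\cH_0=0$. Moreover
\begin{equation}\label{eq:matrixel}
\ip{H}{\ell(\xi)G}=\tau(H^*\xi G)\qquad(G\in\cT_b,\ H\in\cT_{b+m}).
\end{equation}
For good $G$ this holds by continuity in $\xi$. The general case follows from $e_KG\to G$.

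\emph{Step 2: primitive elements act as semicircular operators.} Let $\xi\in\cS\cap\cP_m$, $G\in\cT_b$ and $H\in\cA$, and write $H_c=\Pi_cH$. Chaos components of $H$ of order above $b+m$ do not contribute to $\Pi_m(HG^*)$. Hence
\[
\tau(H^*\xi G)=\ip{HG^*}{\xi}=\sum_{c\le b+m}\ip{\Pi_m(H_cG^*)}{\xi}.
\]
By part $2^{\mathrm o}$ of Proposition \ref{prop:31}, the vector $\Pi_m(H_cG^*)$ belongs to $\cD_m$ unless $m=|b-c|$. So only $c=b\pm m$ contribute. By \eqref{eq:matrixel}, the term $c=b+m$ is $\ip H{\ell(\xi)G}$. The term $c=b-m$ is
\[
\overline{\tau(G^*\xi^*H_c)}=\ip{\ell(\xi^*)H_c}{G}=\ip H{\ell(\xi^*)^*G}.
\]
If $b<m$ this term is absent, and $\ell(\xi^*)^*G=0$.

Put $Z=\ell(\xi)+\ell(\xi^*)^*$. Since $\cA$ is weakly dense in $\cN$, we have shown that $\xi G=ZG$ in $L^1(\cN)$. Both sides are continuous from $L^2$ to $L^1$ as functions of $G$. Therefore $\xi\eta=Z\eta$ for all $\eta\in\cH$. This implies that $\xi$ is bounded and acts as $Z$.

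By Remark \ref{rem:semi}(1), the finite sums of homogeneous elements of $\cS$ form a semicircular system. For general $\xi\in\cS$ the components $\xi_m=\Pi_m\xi$ satisfy $\sum_mE(\xi_m^*\xi_m)=E(\xi^*\xi)$, and likewise for the adjoints. By \eqref{eq:toeplitz}, the partial sums of $\sum_m\xi_m$ have norm at most $\|E(\xi^*\xi)\|^{1/2}+\|E(\xi\xi^*)\|^{1/2}$. They converge to $\xi$ in $L^2$, hence strongly. So $\xi\in\cN$, and \eqref{eq:wickfree} passes to the limit.

\emph{Step 3: generation.} Let $\cN_0$ be the von Neumann algebra generated by $\cM$ and $\cS$. We show by induction that $\cH_m\subseteq L^2(\cN_0)$. This is true for $m=0$, and $\cP_m\subseteq L^2(\cN_0)$ by density. Let $F\in\cT_a$ and $G\in\cT_b$, with $a,b\ge1$ and $a+b=m$. By the induction hypothesis $FG\in L^1(\cN_0)$. It is square integrable, so $FG\in L^2(\cN_0)$. The difference $FG-\wick{FG}$ lies in $\bigoplus_{j<m}\cH_j\subseteq L^2(\cN_0)$. Hence $\cD_m\subseteq L^2(\cN_0)$, and the induction is complete. Thus $\cN_0=\cN$.

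Finally, Step 2 and \eqref{eq:toeplitz} show that a product of homogeneous elements of $\cS$ is the corresponding Wick word, plus Wick words of lower degree and an element of $\cM$. This gives the last assertion.
\end{proof}

\section{The free product decomposition}

In Sections 5 and 6 we take $\lambda_N=N^{-1/2}$. At this scale the bound on the operator norm in \eqref{eq:lip} is almost automatic.

\begin{lemma}\label{lem:unbounded}
If $F_N$ is $CN^{-1/2}$--Lipschitz and $\sup_N\|\E F_N\|<\infty$, then $F$ is admissible and defines a bounded element of $\cN$.
\end{lemma}

\begin{proof}
We may assume that $\E F_N=0$. For unit vectors $v,v'$, Gaussian concentration gives $\mathbb P(|\ip v{F_Nv'}|>t)\le4e^{-cNt^2}$ for some $c>0$. A union bound over two $\frac14$--nets, each of size at most $9^{2N}$, gives $\mathbb P(\|F_N\|>t)\le e^{-c'Nt^2}$ for all $t$ above some constant $K$. The nearest point projection onto the convex set $\{\|A\|\le K\}$ is $1$--Lipschitz for the Hilbert--Schmidt norm. Composing $F$ with it we obtain an element of $\cA$, whose distance from $F_N$ tends to $0$ in every $L^p$.
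\end{proof}

Let $\cC=L^2(\cM)\otimes L^2(\cM)$ be the coarse bimodule, with $a(x\otimes y)b=ax\otimes yb$ and with the involution $J(x\otimes y)=y^*\otimes x^*$. Let $\cK$ be the direct sum of copies of $\cC$ indexed by a set $I$ with the cardinality of the continuum. On $\cP$ we write $J\xi=\xi^*$.

\begin{proposition}\label{prop:coarse}
There is a unitary bimodule map from $\cK$ onto $\cP$ which commutes with $J$.
\end{proposition}

\begin{proof}
We first embed $\cP$ into $\cK$. Let $F\in\cA$ and $F^\circ=F-\E F$. By \eqref{eq:poincare} we have $\Cov F_N^\circ\le C/N$. So for any linear map $\Psi$ on $M_N$,
\[
\|\Psi(F_N^\circ)\|_2^2=\frac1N\Tr\big(\Psi\,\Cov F_N^\circ\,\Psi^*\big)\le\frac C{N^2}\Tr(\Psi^*\Psi).
\]
Taking $\Psi(X)=\sum_ia_iXb_i$, we get
\[
\Big\|\sum_ia_iF^\circ b_i\Big\|_2^2\le C\Big\|\sum_ia_i\otimes b_i\Big\|_{\cC}^2\qquad(a_i,b_i\in\cM).
\]
Thus $1\otimes1\mapsto F^\circ$ extends to a bounded bimodule map $\cC\to\cH$. The vectors $F^\circ$ are dense in $\cH\ominus\cH_0$. Hence every non-zero closed sub-bimodule of $\cP$ receives a non-zero bounded bimodule map from $\cC$. By polar decomposition it contains a copy of a non-zero sub-bimodule of $\cC$. By Zorn's lemma, $\cP$ is an orthogonal sum of such copies. There are at most continuum many of them, since this is the cardinality of $L^2(\cQ)$.

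So there is a bimodule isometry $V:\cP\to\cK$. The map $V'=JVJ$ is another one, and
\[
\xi\mapsto\Big(\frac{V\xi+V'\xi}2,\ \frac{V\xi-V'\xi}{2i}\Big)
\]
is a bimodule isometry from $\cP$ into $\cK\oplus\cK\cong\cK$ which commutes with $J$.

Conversely, for each $N$ take independent GUE matrices $Y^{(1)}_N,\dots,Y^{(N)}_N$, built from disjoint sets of coordinates. For $t\in(0,1)$ let $y_t$ be the sequence $Y_N^{(\lceil tN\rceil)}$. By Lemma \ref{lem:unbounded} these are self-adjoint elements of $\cH_1=\cP_1$, and $\ip{y_t}{ay_{t'}b}=\delta_{tt'}\tau(a)\tau(b)$. This gives an embedding of $\cK$ into $\cP$ which commutes with $J$.

We finish with Pe\l czy\'nski's decomposition argument, in which all isomorphisms commute with $J$. We have $\cP\cong\cK\oplus\mathcal X$ and $\cK\cong\cP\oplus\mathcal Y$ for some $\mathcal X$ and $\mathcal Y$. Since $\cK\cong\cK\oplus\cK$, the first relation gives $\cP\cong\cK\oplus\cP$. Since $\cK\cong\cK^{\oplus\mathbb N}$, the second gives $\cK\cong\cP^{\oplus\mathbb N}\oplus\mathcal Y^{\oplus\mathbb N}\cong\cP\oplus\cK$. Hence $\cP\cong\cK$.
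\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:12}]
Let $s_i\in\cP$ be the image of the vector $1\otimes1$ in the $i$-th copy of $\cC$. Then $s_i=s_i^*$ and $E(s_ibs_j)=\delta_{ij}\tau(b)$, so $s_i\in\cS$. By Theorem \ref{thm:fock} and Remark \ref{rem:semi}(3), the $s_i$ are free semicircular elements, free from $\cM$. They generate $\cP$ as a closed bimodule, so $\cS\subseteq W^*(\cM,(s_i)_i)$. By Theorem \ref{thm:fock} this algebra is $\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:11}]
Choose $\omega$ containing the given subsequence. By Theorem \ref{thm:12}, the elements $X_i$ are approximated in $L^2$ by polynomials in finitely many elements of $\cM$ and finitely many $s_j$. Choose bounded representatives $D_N$ and $S_N$ of these elements, with $S_N$ self-adjoint. Then $1^{\mathrm o}$ holds on a set which belongs to $\omega$.

For a word in $S_N$ and some deterministic contractions, consider the absolute difference between its expected trace and the value prescribed by freeness. Let $\delta_N$ be the maximum of this difference over all choices of the contractions. A maximizing sequence defines elements of $\cM$, so $\lim_\omega\delta_N=0$. There are countably many words, and a diagonal argument gives the required subsequence.
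\end{proof}

\begin{remark}
The normalized trace of a word in Lipschitz matrices is a $C/N$--Lipschitz function of $g$. By Gaussian concentration and the Borel--Cantelli lemma, whenever such traces converge in expectation they converge almost surely.
\end{remark}

\section{Asymptotic distribution of permuted Haar unitary matrices}

We now identify the primitive part of a linear image of an invariant matrix. The splitting into structured terms and a pseudorandom remainder is in the spirit of the weak regularity lemma of Frieze and Kannan \cite{FK}.

\begin{notation}
Let $Y_1,\dots,Y_n$, $n\ge2$, be independent GUE matrices, and let $y_1,\dots,y_n\in\cN$ be their limits. Let $\cB$ and $\cB^t$ be the von Neumann algebras generated by the $y_k$ and by their transposes, and put $L^2_0=\{x\in L^2(\cB):\tau(x)=0\}$.

Let $\cE$ be the tracial ultraproduct of the algebras of linear maps on the Hilbert spaces $M_N$, with the traces $N^{-2}\Tr$. It contains the transposition $T$ and the maps $L_aR_b:X\mapsto aXb$, for $a,b\in\cM$. The latter generate a copy $\cE_0$ of $\cM\,\overline\otimes\,\cM^{\mathrm{op}}$. The trace of the map $X\mapsto AX^tB$ is $\sum_{r,c}A_{rc}B_{rc}=O(N)$ for bounded $A,B$, so $\cE_0$ is orthogonal to $\cE_0T$. If $E_0$ denotes the conditional expectation onto $\cE_0$, we decompose $\Phi\in\cE$ as
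\[
\Phi=\Phi^s+\Phi^t+\Phi^r,\qquad \Phi^s=E_0(\Phi),\qquad \Phi^t=E_0(\Phi T)\,T .
\]
The remainder $\Phi^r\in\cE$ is orthogonal to both $\cE_0$ and $\cE_0T$.
\end{notation}

A bounded sequence of linear maps $\Phi_N$ commutes with each $\Pi_m$. By Lemma \ref{lem:unbounded}, it sends $F-\E F$ to an admissible sequence for every $F\in\cA$. So it acts boundedly on $\cH\ominus\cH_0$. This space contains $L_0^2$, since the expectation of a polynomial in the $Y_k$ is a scalar matrix.

\begin{lemma}\label{lem:cov}
For $x,x'\in L^2_0$ and $\Phi,\Psi\in\cE$ we have
\[
\ip{\Phi(x)}{\Psi(x')}=\tau(x^*x')\,\ip\Phi\Psi .
\]
In particular $\Phi(x)$ does not depend on the representative of $\Phi$.
\end{lemma}

\begin{proof}
It suffices to consider polynomials in the $Y_k$. Their normalized traces tend to $0$ in $L^2$, so we may replace them by their traceless parts $X$ and $X'$. The joint law of $X,X'$ is invariant under unitary conjugation. By Schur's lemma, the operator $B\mapsto\E[X'\,\tr(X^*B)]$ is $\E\,\tr(X^*X')/(N^2-1)$ times the projection onto the traceless matrices. The trace of its product with $\Phi_N^*\Psi_N$ is $\E\,\tr(\Phi_N(X)^*\Psi_N(X'))$, and the claim follows.
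\end{proof}

Write $\Phi_N(X)_{ij}=\sum_{r,c}\varphi_{ij,rc}X_{rc}$. Let $\theta(\Phi_N)$ be $N^{-1}$ times the operator norm of $\varphi$, regarded as a matrix with rows $(i,r)$ and columns $(j,c)$. Equivalently,
\[
\theta(\Phi_N)=\sup\big\{|\ip{L_AR_B}{\Phi_N}|:\ \|A\|_2\le1,\ \|B\|_2\le1\big\}.
\]
Then $\theta(\Phi_NT)$ is the same quantity for the rows $(i,c)$ and the columns $(j,r)$.

\begin{lemma}\label{lem:theta}
If $\Phi\in\cE$ is orthogonal to $\cE_0$, then $\lim_\omega\theta(\Phi_N)=0$.
\end{lemma}

\begin{proof}
We have $|\ip{L_AR_B}{\Phi_N}|\le\|\Phi_N\|\,\|A\|_1\|B\|_1$. Cutting the singular values at $K$, we can write a matrix with $\|A\|_2\le1$ as $A'+A''$, where $\|A'\|\le K$ and $\|A''\|_1\le1/K$. Up to an error $C/K$, the supremum may thus be restricted to $\|A\|,\|B\|\le K$. The restricted supremum tends to $0$ along $\omega$, because its maximizers define elements of $\cM$.
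\end{proof}

\begin{lemma}\label{lem:prim}
If $\Phi\in\cE$ is orthogonal to $\cE_0$ and to $\cE_0T$, then $\Phi(x)\in\cS$ for every $x\in L_0^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cov}, for $b\in\cM$ both $\|b\Phi(x)\|_2$ and $\|\Phi(x)b\|_2$ are at most $\|\Phi\|\,\|x\|_2\|b\|_2$. So $E(\Phi(x)\Phi(x)^*)$ and $E(\Phi(x)^*\Phi(x))$ are bounded, and it remains to show that $\Phi(x)\in\cP$.By Theorem \ref{thm:fock}, the Wick words $W=\Pi_m(Y_{k_1}\cdots Y_{k_m})$, $m\ge1$, span a dense subspace of $L^2_0$. So we must check that $\ip{\wick{AB}}{\Phi(W)}=0$ whenever $A\in\cT_a$, $B\in\cT_b$, $a,b\ge1$ and $a+b=m$.

For $S\subseteq[m]$ with $|S|=a$, define the array
\[
\alpha^S_{ik;\,(p_l,q_l)_{l\in S}}=\E\Big[\overline{A_{ik}}\ \Pi_a\prod_{l\in S}(Y_{k_l})_{p_lq_l}\Big].
\]
Define $\beta^S_{kj;\,(p_l,q_l)_{l\notin S}}$ in the same way from $B_{kj}$ and the complement of $S$. The entries of the $Y_k$ are orthogonal and have variance $1/N$. Hence Bessel's inequality gives, for the Euclidean norms of these arrays,
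\[
|\alpha^S|\le\sqrt{a!}\,N^{(1-a)/2}\|A\|_2,\qquad |\beta^S|\le\sqrt{b!}\,N^{(1-b)/2}\|B\|_2 .
\]
By the diagram formula,
\begin{equation}\label{eq:sumS}
\E\,\tr\big((\wick{AB})^*\,\Phi_N(W)\big)=\frac1N\sum_{|S|=a}\ \sum_{i,j,r_0,r_m}\varphi_{ij,r_0r_m}\,\psi^S_{ij,r_0r_m}.
\end{equation}
Here $\psi^S$ is obtained from the product $\alpha^S\beta^S$ by putting $(p_l,q_l)=(r_{l-1},r_l)$ and summing over $k$ and $r_1,\dots,r_{m-1}$.

Fix $S$, and let $d\ge1$ be the number of $l\in[m-1]$ for which exactly one of $l,l+1$ belongs to $S$. For each of the other $m-1-d$ values of $l$, the sum over $r_l$ is a partial trace inside $\alpha^S$ or inside $\beta^S$. It increases the Euclidean norm by a factor of at most $\sqrt N$. After these sums we have arrays $\tilde\alpha,\tilde\beta$ with
\[
|\tilde\alpha|\,|\tilde\beta|\le CN^{(2-m)/2}N^{(m-1-d)/2}=CN^{(1-d)/2},
\]
and $\psi^S$ is their contraction over the $d+1$ common indices. There are three cases.
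\begin{itemize}
\item Suppose that $1\in S$ and $m\notin S$. As a matrix with rows $(i,r_0)$ and columns $(j,r_m)$, the array $\psi^S$ is the product of $\tilde\alpha$ and $\tilde\beta$. Its trace norm is therefore at most $C$, and its contribution to \eqref{eq:sumS} is at most $C\theta(\Phi_N)$.
\item Suppose that $1\notin S$ and $m\in S$. The same argument, with rows $(i,r_m)$ and columns $(j,r_0)$, gives the bound $C\theta(\Phi_NT)$.
\item Otherwise $d\ge2$, so $|\psi^S|\le CN^{-1/2}$. Since $|\varphi|\le N\|\Phi_N\|$, the contribution is at most $CN^{-1/2}$.
\end{itemize}
By Lemma \ref{lem:theta} all three bounds tend to $0$ along $\omega$.
\end{proof}

\begin{theorem}\label{thm:linear}
With the notation above:
\begin{enumerate}
\item The algebras $\cM$, $\cB$ and $\cB^t$ are free.
\item For $\Phi\in\cE$ there are orthonormal sequences $(a_\alpha),(b_\alpha),(a'_\alpha),(b'_\alpha)$ in $\cM$ and positive numbers $s_\alpha,t_\alpha$ such that, for all $x\in L_0^2$,
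\[
\Phi^s(x)=\sum_\alpha s_\alpha a_\alpha xb_\alpha,\qquad \Phi^t(x)=\sum_\alpha t_\alpha a'_\alpha x^tb'_\alpha\qquad\text{in }L^2 .
\]
\item The elements $\Phi^r(x)$, for $\Phi\in\cE$ and $x\in L^2_0$, belong to one $\cM$--valued semicircular system, which is free from $\cB\vee\cB^t$ over $\cM$. Their covariances are given by
\begin{equation}\label{eq:covr}
\ip{\Phi^r(x)}{a\,\Psi^r(x')\,b}=\tau(x^*x')\,\ip{\Phi^r}{L_aR_b\Psi^r}\qquad(a,b\in\cM).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1), which is known \cite{Voi,MP16}, follows from Theorem \ref{thm:fock} and Remark \ref{rem:semi}(3). Indeed $y_k$ and $y_k^t$ belong to $\cS\cap\cP_1$, and by Lemma \ref{lem:cov}
\[
E(y_kby_l)=E(y_k^tby_l^t)=\delta_{kl}\tau(b),\qquad E(y_kby_l^t)=0 .
\]

Part (2). Take the Schmidt decompositions of $\Phi^s$ and $\Phi^tT$ in $L^2(\cM)\otimes L^2(\cM)$. Each vector $s_\alpha a_\alpha$ is a slice of the bounded element $\Phi^s$ by a normal functional, so it is bounded. The same holds for the other three sequences. Lemma \ref{lem:cov} gives the convergence of the series.

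Part (3). Lemma \ref{lem:prim} shows that $\Phi^r(x)\in\cS$, and \eqref{eq:covr} is a case of Lemma \ref{lem:cov}. By the same lemma, $\Phi^r(x)$ is orthogonal to all the elements $ay_kb$ and $ay_k^tb$. These span a self-adjoint sub-bimodule of $\cS$, so Remark \ref{rem:semi}(2) applies to it and to its orthogonal complement in $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:14}]
Choose $\omega$ containing the given subsequence. Realize $U_N$ as the polar part of the Ginibre matrix $Z_N=(Y_1+iY_2)/\sqrt2$. The limit law of $Z_N^*Z_N$ has no atom at $0$, so $U_N$ is approximated in $L^2$ by $Z_N(Z_N^*Z_N+\varepsilon)^{-1/2}$. Hence $U_N$ defines a Haar unitary $u\in\cB$, and $u'=u^t\in\cB^t$ is a Haar unitary as well.

Let $\Phi_N(X)=X^{\sigma_N}$. The matrices $U_N$ and $|Z_N|$ are independent, so $\E[Z_N\mid U_N]=\kappa_NU_N$ with $\kappa_N=\E\,\tr|Z_N|$. Since $\|Z_N\|_2=1$ and $\|Z_N\|_4^4=2$, H\"older's inequality gives $\kappa_N\ge1/\sqrt2$. Therefore $\|\Phi_N(U_N)\|_p\le\sqrt2\,\|\Phi_N(Z_N)\|_p$. By Lemma \ref{lem:unbounded}, the sequence $\Phi_N(U_N)$ is moderate and its limit $x=\Phi(u)$ is bounded. So all joint $\ast$--moments of $U_N$ and $U_N^{\sigma_N}$ converge along $\omega$, and hence along a further subsequence, to those of $u$ and $x$.

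Theorem \ref{thm:linear} gives \eqref{eq:limit} with $c=\Phi^r(u)$. The adjoint $c^*$ is the image of $u^*$ under the map $X\mapsto\Phi^r(X^*)^*$. As $\tau(u^2)=0$, Lemma \ref{lem:cov} yields $E(cbc)=0$, so $c$ is circular.

It remains to identify the weights. The array $\varphi$ of $\Phi_N$, with rows $(i,r)$ and columns $(j,c)$, is $\mathsf A_{\sigma_N}$. Let $\Phi^{(R)}$ be the sum of the first $R$ terms of the Schmidt decomposition of $\Phi^s$. After division by $N$, the array of $\Phi^{(R)}$ has singular values tending to $s_1,\dots,s_R,0,0,\dots$. By Lemma \ref{lem:theta} applied to $\Phi-\Phi^s$,
\[
\lim_\omega\theta\big(\Phi_N-\Phi_N^{(R)}\big)\le\Big(\sum_{\alpha>R}s_\alpha^2\Big)^{1/2}.
\]
Weyl's inequality for singular values now gives the claim for $s_\alpha$. For $t_\alpha$ apply the same argument to $\Phi T$.
\end{proof}

\begin{remark}
An entry permutation is a unitary element of $\cE$, so Lemma \ref{lem:cov} gives $E(xbx^*)=\tau(b)$. Let $x_s$ and $x_t$ be the two sums in \eqref{eq:limit}. The three terms of \eqref{eq:limit} generate orthogonal bimodules, and therefore
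\begin{equation}\label{eq:covc}
E(cbc^*)=\tau(b)-E(x_sbx_s^*)-E(x_tbx_t^*),
\end{equation}
and similarly for $E(c^*bc)$. For general linear maps the two sums cannot be simplified, since any pair of elements of $\cE_0$ occurs as $(\Phi^s,\Phi^tT)$.
\end{remark}

\section{Examples}

We first check that the models named in the Introduction are admissible for $\lambda_N=N^{-1/2}$. Theorem \ref{thm:12} then covers all of them jointly, whatever the dependence between them through the underlying Gaussian variables.

\begin{example}
(a) Let $\zeta_1,\dots,\zeta_m$ be independent copies of a fixed real random variable of finite variance, with $m\le CN^2$. Let $F_N$ be a function of them which satisfies \eqref{eq:lip}. Write $\zeta_a=\psi(g_a)$ and choose a Lipschitz function $\psi_\varepsilon$ within $\varepsilon$ of $\psi$ in Gaussian $L^2$. Replacing $\psi$ by $\psi_\varepsilon$ produces an element of $\cA$ and changes $F_N$ by at most $C\varepsilon$ in $\|\cdot\|_2$. So $F_N$ is admissible. This includes functions of coin tosses, and Wigner matrices after truncation of their singular values.

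(b) Let $F_N$ be a bounded function of finitely many independent Haar unitary matrices, with bounded Lipschitz constant for the Hilbert--Schmidt norm. Extend it to all matrices by Kirszbraun's theorem, followed by projection onto an operator norm ball. Then replace each unitary by $Z_N(Z_N^*Z_N+\varepsilon)^{-1/2}$, which is a Lipschitz sequence. We see that $F_N$ is admissible.

(c) Let a tuple of self-adjoint matrices have bounded means and density $e^{-V_N}$, where the Hessian of $V_N$ is at least $cN$ for some $c>0$. By Caffarelli's contraction theorem \cite{Caf}, the tuple is a $(cN)^{-1/2}$--Lipschitz image of a Gaussian vector. It is admissible by Lemma \ref{lem:unbounded}. The potential need not be unitarily invariant.
\end{example}

Next we compute the entries of Table \ref{table:1}.

\begin{example}
Let $\Gamma$ transpose each block of a $b\times b$ block matrix, with $b$ fixed. Let $W$ run over the $b^2$ Weyl unitaries of $M_b$, regarded as block matrices. Then
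\[
X^\Gamma=\sum_{p,q}(e_{pq}\otimes I)X^t(e_{pq}\otimes I)=\frac1b\sum_WWX^t\,\overline W .
\]
So only the second sum in \eqref{eq:limit} is present. Distinct Weyl unitaries are orthogonal and $u'$ is free from $\cM$. Hence the $b^2$ elements $Wu'\overline W$ are free Haar unitaries, which is the limit found in \cite{MPS20}.

For the mixing map on $\mathbb C^d\otimes\mathbb C^d$, which sends $((\alpha,\beta),(\gamma,\delta))$ to $((\alpha,\gamma),(\beta,\delta))$, each row and each column of $\mathsf A_\sigma$ and of $\mathsf A'_\sigma$ has at most $d=\sqrt N$ non-zero entries. Both sums in \eqref{eq:limit} vanish. By \eqref{eq:covc} the limit is a standard circular element, free from $u$.
\end{example}

\begin{example}\label{ex:mixed}
Let $N=2d^2$ and divide the matrix into four equal blocks. Let $\sigma$ fix the upper left block, transpose the lower right block, and apply the mixing map inside each of the other two. Denote by $p$ and $q$ the two diagonal block projections. Then $\Phi^s(X)=pXp$ and $\Phi^t(X)=qX^tq$. The remainder $\Phi^r$ is a partial isometry whose initial and final spaces consist of the two off-diagonal blocks. By \eqref{eq:covr}, the limit of $U_N^\sigma$ has the $\ast$--distribution of
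\[
pup+qu'q+pzq+qzp,
\]
where $p,u,u',z$ are $\ast$--free, $\tau(p)=1/2$, and $z$ is a standard circular element.
\end{example}

Finally we show that the scales in Theorems \ref{thm:12} and \ref{thm:13} cannot be enlarged.

\begin{example}\label{ex:sharp}
(a) Let $N=d^2$, and let $G,G'$ be independent $d\times d$ GUE matrices. The matrices $x=G\otimes I$ and $y=I\otimes G'$ have Lipschitz constant $1$. After truncation they define elements of the first chaos of $\cN_\lambda$, for $\lambda_N=1$. We have $E(x)=E(y)=0$ and $E(xby)=E(ybx)=0$ for all $b\in\cM$. So \eqref{eq:wickfree} would give $\tau(xyxy)=0$. But $x$ and $y$ commute, and $\tau(xyxy)=1$. Thus the first chaos is not semicircular, and Theorem \ref{thm:13} fails.

(b) Suppose that $\lambda_N\sqrt N\to\infty$. Choose $k_N\to\infty$ with $k_N\le N\lambda_N^2$ and $k_N=o(N)$. Let $x$ be block diagonal, with $k_N$ independent GUE blocks of nearly equal size. Its Lipschitz constant is $O(\sqrt{k_N/N})$, so after truncation it defines a non-zero element of $L^2(\cN_\lambda)\ominus L^2(\cM)$. It commutes with the deterministic matrix which equals $j/k_N$ on the $j$-th block, and the limit of this matrix has no atoms. In a tracial free product with $\cM$, the orthogonal complement of $L^2(\cM)$ is a multiple of the coarse bimodule, where no non-zero vector commutes with such an element. So $\cN_\lambda$ is not a free product of $\cM$ with another algebra.
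\end{example}

\end{document}
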